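\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\mmP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Arch}{\mathrm{Arch}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\pr}{\operatorname{pr}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newtheorem{obs}[equation]{Remark}

\title[Degeneration of the height pairing of higher cycles]{On the degeneration of the archimedean height pairing of higher cycles}
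\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study in algebraic families the archimedean height pairing between
higher Chow cycles with trivial real regulator. We prove that it extends
to a H\"older continuous function on a projective model of the base. In
particular it is bounded, and it has a finite limit at every degenerate
fibre of a one-parameter family. Continuity was proved by Burgos Gil,
Goswami and Pearlstein in \cite{BGP} for cycles in $CH^{*}(X,1)$ under a
Hodge--Tate hypothesis. For one-parameter families with arbitrary
regulators, we show that the limit still exists for $CH^{*}(X,1)$, and
that it need not exist for $CH^{*}(X,2)$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth projective complex variety of dimension $d$, and let
$Z$ and $W$ be properly intersecting cycles that represent classes in
$CH^{p}(X,n)$ and $CH^{q}(X,m)$. Assume that
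$$2(p+q-d-1)=n+m$$
and that the real regulators of $Z$ and $W$ vanish. In this situation
Burgos Gil and Goswami defined in \cite{BG} an archimedean height pairing
$\langle Z,W\rangle_{\Arch}$, by integrating a $*$-product of Green
currents.

For $n=m=0$ this is the archimedean part of the Beilinson--Bloch height
pairing, and its degenerations have been much studied. Hain \cite{Hain}
identified it with the height of a biextension. Pearlstein \cite{Pe} proved
that, near a degenerate fibre $t=0$, it is a multiple of $\log|t|$ plus a
bounded function. See \cite{BP} for several parameters, and \cite{Na} for
the coefficient of $\log|t|$.

The study of degenerations for higher cycles was begun by Burgos Gil,
Goswami and Pearlstein in \cite{BGP}. For $n=m=1$, under a genericity
assumption, they identified the pairing with the height of a mixed Hodge
structure with weights $0$, $-2$ and $-4$. They proved that the height of
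an admissible Hodge--Tate variation of length at least $4$ extends
continuously to the boundary, and they showed by an example that this
fails for general admissible variations. Mixed Hodge structures for
$n=m>1$ were constructed later in \cite{BGP2}. This left open whether the
pairing of higher cycles can have singularities when the Hodge structures
are not of Tate type, or when $n+m>2$.

We show that it cannot. For all $n+m>0$, and for every algebraic family,
the function $\langle Z_s,W_s\rangle_{\Arch}$ agrees on a dense Zariski
open set with a H\"older continuous function on a smooth projective model
of the base (Theorem \ref{main}). Nothing is assumed about the Hodge types,
the monodromy or the degenerate fibres. It follows that the pairing is
bounded in families (Corollary \ref{bounded}).

The proof has two steps. First we show that the differential of the
pairing is the direct image of Goncharov's regulator current of $Z\cdot W$.
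This removes the Green currents from the problem, and leaves a fibre
integral of Wang's forms. Then we show that the principal part of any such
integral along a boundary divisor $t=0$ is a rotation invariant multiple of
$d\arg t$. Since the pairing is single valued, this principal part is
negligible. For fibres of dimension zero over a curve, the second step is
the known continuity of the volume function of an exact polynomial (see
\cite{GM}).

For $n=m\ge 1$ the pairing extends naturally to cycles with arbitrary
regulators. Here we treat one-parameter families only. The extended pairing
is a polynomial in $\log|t|$ up to a term that tends to zero, and the
polynomial is constant if $n=1$ (Theorem \ref{general}). The same argument
shows that the height of every admissible variation with weights $0,-2,-4$
over a punctured disc has a limit (Theorem \ref{vmhs}). For $n=2$ the
polynomial can have degree three (Proposition \ref{hesse}).

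Sections 1 to 3 are preliminary. They fix the notation and recall the
Deligne complex and the height pairing. In section 4 we estimate fibre
integrals of Wang's forms, and in section 5 we differentiate the pairing.
The main theorem is proved in section 6. Section 7 deals with non-trivial
regulators.

\section{Notation}

\subsection{Varieties and fibre integrals}
Varieties are defined over $\C$ and are identified with their analytic
spaces. A \emph{model} of an irreducible variety $S$ is a smooth projective
variety birational to $S$. To \emph{shrink} $S$ is to replace it by a dense
Zariski open subset. Fibre integration is normalized by
$\pi_*(\pi^*\beta\wedge\alpha)=\beta\wedge\pi_*\alpha$.

\subsection{Logarithmic forms}
A form is \emph{logarithmic} along the divisor $z_1\cdots z_c=0$ if it is a
polynomial in $\log|z_l|$, $dz_l/z_l$ and $d\bar z_l/\bar z_l$ whose
coefficients are smooth forms.

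\begin{lemma}\label{fibre}
Let $\pi:Y\to U$ be a proper holomorphic submersion, and let $\alpha$ be a
locally integrable form on $Y$ that is logarithmic along a relative simple
normal crossing divisor. Then the current $\pi_*[\alpha]$ is a continuous
form, given at every point by integration over the fibre.
\end{lemma}

\begin{proof}
Locally, the coefficients to be integrated are $\Phi/|z_1\cdots z_c|^2$,
where $\Phi$ is a polynomial in the $\log|z_l|$ with smooth coefficients.
Let $R_l\Phi$ be obtained by setting $z_l=0$ in these coefficients. Away
from the other components, $R_l\Phi$ is the unique polynomial in
$\log|z_l|$, with coefficients independent of $z_l$, such that
$\Phi-R_l\Phi=O(|z_l|^{1/2})$. Hence it depends only on the function
$\Phi$, and integrability forces $R_l\Phi=0$. Therefore
$$\Phi=\prod_l(1-R_l)\Phi=O(|z_1\cdots z_c|^{1/2}),$$
locally uniformly over $U$, and dominated convergence applies.
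\end{proof}

\section{Deligne cohomology}

\subsection{The Thom--Whitney complex}
We use the complex of \cite{BG}, with the elements of twist $p$ divided by
$(2\pi i)^p$. Thus, for a complex manifold $M$, an element of
$\fD^*(M,p)$ is an expression
$$\omega=\omega_0(\eps)+d\eps\wedge\omega_1(\eps),$$
where $\omega_0,\omega_1$ are complex forms on $M$ that depend polynomially
on $\eps$, the form $\omega_0(0)$ is real, and $\omega_0(1)$ lies in the
step $F^p$ of the Hodge filtration. The differential and the product are
those of forms on $[0,1]\times M$. There are analogous complexes of
currents and of logarithmic forms. We put
$$I(\omega)=\im\int_0^1\omega_1(\eps)\,d\eps .$$
If $G$ has degree $1$ and twist $k\ge2$, then $G_0(1)=0$. Therefore
\begin{equation}\label{Id}
I(dG)=\im\big(G_0(1)-G_0(0)\big)-dI(G)=-dI(G).
\end{equation}
When $M$ is a point and $k\ge1$, the map $I$ identifies $H^1(\fD(M,k))$
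with $\R$.

For a complex form $\alpha$ we write
$\alpha^\eps=\re\alpha+i\eps\im\alpha$. If $d\alpha\in F^p$, then
$d(\alpha^\eps)\in\fD^*(M,p)$. For $X$ smooth projective and $j<2p$ there
is an exact sequence
$$0\to\frac{H^j(X,\C)}{F^p\oplus H^j(X,\R)}\to H^{j+1}(\fD(X,p))\to
H^{j+1}(X,\R)\cap F^p .$$
The first map sends a closed form $\alpha$ to
$d(\alpha^\eps)=i\,d\eps\wedge\im\alpha$, and the last group is zero if
$j\le 2p-2$. A \emph{lift} of a class in the middle group is an element of
$H^j(X,\C)$ that maps to it.

\subsection{Lifts in families}
Let $X\to U$ be a smooth projective family over a ball, and let
$\nabla=\nabla^{1,0}+\nabla^{0,1}$ be the Gauss--Manin connection. A smooth
section $\zeta(s)\in H^j(X_s,\C)$ is called \emph{horizontal} if
$\nabla^{1,0}\zeta$ has values in $F^{p-1}$ and $\nabla^{0,1}\zeta$ has
values in $F^p$. Smooth sections of $F^p$ are horizontal.

\begin{lemma}\label{lift}
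Let $j<2p$, and let $\omega\in\fD^{j+1}(X,p)$ be closed, with $\omega_0(0)$
exact on the fibres. There is a $j$-form $\alpha$ on $X$, closed on the
fibres, such that $d\alpha\in F^p$ and $\omega-d(\alpha^\eps)$ is exact in
$\fD^*(X,p)$. The classes $\zeta(s)=[\alpha|_{X_s}]$ form a horizontal
section of lifts of the classes of $\omega|_{X_s}$. Moreover:
\begin{enumerate}
\item If all the classes of $\omega|_{X_s}$ vanish, we can choose $\alpha$
with $\zeta$ real.
\item If $j\le2p-2$, every horizontal section of lifts comes from some
$\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $X$ retracts onto a fibre, $\omega_0(0)=d\beta$ with $\beta$ real.
The form $\gamma(\eps)=\beta+\int_0^\eps\omega_1$ satisfies
$d\gamma=\omega$ on $[0,1]\times X$. In particular $d(\gamma(1))\in F^p$.
By strictness of the Hodge filtration, the restriction of $d(\gamma(1))$ to
$X_s$ is $d\phi_s$ with $\phi_s\in F^p$. The complexes of forms in $F^p$ on
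the fibres are elliptic and have cohomology of constant dimension. So their
Green operators provide a choice of $\phi_s$ that is smooth in $s$. Extend
it to a form $\phi\in F^p$ on $X$, and put $\alpha=\gamma(1)-\phi$. Then
$\gamma-\alpha^\eps\in\fD^j(X,p)$, which proves the first assertion.

The derivative of $\zeta$ along a vector field is represented by the
contraction of $d\alpha$ with a lift of the field. Hence $\zeta$ is
horizontal.

We may add to $\alpha$ a form in $F^p$ that is closed on the fibres, or a
closed real form. So we may add to $\zeta$ any smooth section of $F^p$ and
any flat real section. This gives (1), because $F^p\oplus H^j(X_s,\R)$ is a
direct sum of smooth subbundles. In (2), two horizontal sections of lifts
differ by a section of $F^p$ plus a real horizontal section $a$. Then
$\nabla^{1,0}a=\overline{\nabla^{0,1}a}$ has values in
$F^{p-1}\cap\overline{F^p}=0$, so $a$ is flat.
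\end{proof}

\section{The archimedean height pairing}

\subsection{Green forms of higher cycles}\label{green}
Let $X$ be smooth, let $\square=\P^1\setminus\{1\}$, and let
$f_1,\dots,f_n$ be the coordinates of $\square^n$. A \emph{cycle} in
$Z^p(X,n)_0$ is a closed element of the normalized cubical Bloch complex.
Two cycles $Z\in Z^p(X,n)_0$ and $W\in Z^q(X,m)_0$ \emph{intersect
properly} if their inverse images in $X\times\square^{n+m}$ intersect
properly with each other and with all the faces. Their intersection is
denoted by $Z\cdot W$.

In the Thom--Whitney complex, Wang's forms \cite{Wang} become the products
$$\Lambda_n=\lambda(f_1)\cdots\lambda(f_n),\qquad
\lambda(f)=\frac{-1}{2\pi i}\big(i\,d\arg f+d(\eps\log|f|)\big).$$
The cubical version of Goncharov's regulator \cite{Go} is the chain map
$$\mmP(Z)=\pr_*(\delta_Z\cdot\Lambda_n),$$
where $\pr$ is the projection to $X$. This is a current of degree $2p-n$
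and twist $p$. For $X$ projective, its class is Beilinson's real regulator
of $Z$ (\cite[\S6]{BFT}, and \cite[\S5]{BG} for this complex).

A \emph{Green current} for a cycle $Z$ is a current $g$ such that
$\omega(g)=\mmP(Z)+dg$ is smooth. We need the following results.

\begin{prop}[\cite{BG}, \S6]\label{BGprop}
\mbox{}
\begin{enumerate}
\item Every cycle $W\in Z^q(X,m)_0$ has a basic Green form
$\fg_W=(g_m,\dots,g_0)$. Each $g_l$ is a logarithmic form on the complement
in $X\times\square^l$ of the corresponding faces of the support of $W$.
The current $[\fg_W]=\sum_l\pr_*[g_l\cdot\Lambda_l]$ is defined by locally
integrable forms, and is a Green current for $W$.
\item Let $Z\in Z^p(X,n)_0$ intersect $W$ properly, and let $g_Z$ be a
Green current for $Z$. The products under the summation sign in
$$g_Z*\fg_W=(-1)^n\sum_l\pr_*(\delta_Z\cdot\Lambda_n\cdot
g_l\cdot\Lambda_l)+g_Z\cdot\omega(\fg_W)$$
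are locally integrable logarithmic forms on resolutions of
$\overline{Z}\times(\P^1)^l$, and
\begin{equation}\label{star}
d(g_Z*\fg_W)=\omega(g_Z)\cdot\omega(\fg_W)-\mmP(Z\cdot W).
\end{equation}
\item Let $X$ be projective. Modulo boundaries, two Green currents for the
same cycle differ by a smooth form, and $g_Z*\fg_W$ depends only on the
classes of $g_Z$ and $[\fg_W]$.
\end{enumerate}
\end{prop}

In \cite{BG} the variety is projective. We also use (1) and (2) on the
total space of a family, which is only quasi-projective. The proofs are the
same. The construction of $\fg_W$ uses a basic Green form for the closure
of $W$ in a compactification \cite{Bu}, together with purity and homotopy
invariance of Deligne--Beilinson cohomology, which hold for open varieties
(see \cite[\S2]{BF}). The integrability statements and the equations of
currents are local on $X$.

By the Leibniz rule, \eqref{star} remains true on an analytic open subset
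of $X$ after adding smooth forms to $g_Z$ and to the component $g_0$ of
$\fg_W$.

\subsection{Definition of the pairing}
From now on $Z$ and $W$ intersect properly and
\begin{equation}\label{numer}
2(p+q-d-1)=n+m>0.
\end{equation}
We write $n+m=2e+2$, so that $p+q-d=e+2\ge2$. We also put $j=2p-n-1$. Then
$2q-m-1=2d-j$.

Let $X$ be projective of dimension $d$. For $x\in H^j(X,\C)$ and
$x'\in H^{2d-j}(X,\C)$, put
$$Q(x,x')=(-1)^j\int_X x\wedge x'.$$
Let $a+ib$ and $a'+ib'$ be lifts of the regulators of $Z$ and $W$, with
$a,b,a',b'$ real. Choose closed real forms $B,B'$ representing $b,b'$, and
choose $g_Z$ and $\fg_W$ with $\omega(g_Z)=i\,d\eps\wedge B$ and
$\omega(\fg_W)=i\,d\eps\wedge B'$. We define
$$h(b,b')=I\Big(\int_X g_Z*\fg_W\Big)\in\R.$$

\begin{lemma}\label{change}
For fixed $Z$ and $W$, this number depends only on $b$ and $b'$. For
$\phi\in F^pH^j(X,\C)$ and $\phi'\in F^qH^{2d-j}(X,\C)$,
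\begin{align*}
h(b+\im\phi,b')&=h(b,b')+Q(\re\phi,b'),\\
h(b,b'+\im\phi')&=h(b,b')-Q(b,\re\phi').
\end{align*}
\end{lemma}

\begin{proof}
Modulo boundaries, a second Green current for $Z$, with associated form
$i\,d\eps\wedge B_1$, is $g_Z+c$, where $c$ is smooth and
$dc=i\,d\eps\wedge(B_1-B)$. This equation shows that $c_0(\eps)$ is closed,
with class $[c_0(0)]+i\eps[B_1-B]$. So $\phi=[c_0(1)]$ is the unique
element of $F^p$ with imaginary part $[B_1-B]$, and
$\re[c_0(\eps)]=\re\phi$. The $*$-product changes by
$c\cdot\omega(\fg_W)=(-1)^ji\,d\eps\wedge c_0\wedge B'$. Hence $h$ changes
by $Q(\re\phi,b')$. This is zero if $[B_1]=[B]$.

If we add $c'$ to $\fg_W$, the $*$-product changes, modulo boundaries, by
$(-1)^n\omega(g_Z)\cdot c'$. The same computation applies, and
$(-1)^n=-(-1)^j$.
\end{proof}

\begin{df}[\cite{BG}]
If both regulators vanish, the \emph{archimedean height pairing} is
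$\langle Z,W\rangle_{\Arch}=h(0,0)$.
\end{df}

This is the pairing of \cite{BG} and \cite{BGP}, with its target identified
with $\R$ by means of $I$.

\section{Fibre integrals of Wang's forms}

\subsection{The form $\vartheta$}\label{theta}
For non-zero meromorphic functions $f_1,\dots,f_k$, with
$u_\mu=\log|f_\mu|$, put
$$T(f_1,\dots,f_k)=\sum_{\mu=1}^k(-1)^{\mu-1}u_\mu\,
du_1\wedge\dots\wedge\widehat{du_\mu}\wedge\dots\wedge du_k.$$
This real form depends only on $f_1\wedge\dots\wedge f_k$, and is additive
in it. Suppose that each $f_\mu$ is a unit times a monomial in local
coordinates. Then $T(f_1,\dots,f_k)$ is an integral combination of forms
\begin{equation}\label{reduced}
T(g_1,\dots,g_k),\qquad\text{each $g_\mu$ a unit or a coordinate,}
\end{equation}
in which no coordinate is repeated. In particular it is locally integrable.

Let $S$ be a smooth irreducible variety of dimension $r$. Consider finitely
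many irreducible varieties $Y_\alpha$ that dominate $S$, with generic
fibres of dimension $e$. Let each be given a multiplicity $n_\alpha\in\Z$
and non-zero rational functions $f_1,\dots,f_{2e+2}$. After shrinking $S$
and changing $Y_\alpha$ birationally, we may assume that $Y_\alpha$ is
smooth and projective over $S$, and that the divisors of the functions are
supported on a relative simple normal crossing divisor. By Lemma
\ref{fibre},
$$\sigma=\sum_\alpha n_\alpha\int_{Y_\alpha/S}T(f_1,\dots,f_{2e+2})
\qquad\text{and}\qquad \vartheta=\im\sigma^{1,0}$$
are continuous real $1$-forms on $S$.

\begin{lemma}\label{wang}
With $C_e=-2(2\pi)^{-2e-2}\int_0^1(1-\eps^2)^e\,d\eps$, we have
$$I\Big(\sum_\alpha n_\alpha\int_{Y_\alpha/S}
\lambda(f_1)\cdots\lambda(f_{2e+2})\Big)=C_e\,\vartheta .$$
\end{lemma}

\begin{proof}
For $u=\log|f|$,
$$-2\pi i\,\lambda(f)=(\eps+1)\partial u+(\eps-1)\bar\partial u+u\,d\eps.$$
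So the coefficient of $d\eps$ in the product is
$$(2\pi i)^{-2e-2}\sum_{k+l=2e+1}(\eps+1)^k(\eps-1)^l\,T^{k,l},$$
where $T^{k,l}$ is the part of $T$ of type $(k,l)$. Only the types
$(e+1,e)$ and $(e,e+1)$ survive fibre integration. They give
$$(2\pi i)^{-2e-2}(\eps^2-1)^e\,(\eps\sigma+2i\vartheta).$$
It remains to take imaginary parts and to integrate over $\eps$.
\end{proof}

\subsection{Monomial charts}
Let $t_1,\dots,t_r$ be coordinates centred at a point $s_0$ of a model of
$S$, and let $Y$ be a variety over this model with functions $f_\mu$. A
\emph{monomial chart} of $Y$ is a finite quotient map from a polydisc, with
coordinates $x_1,\dots,x_{r+e}$, onto an open subset of $Y$, such that each
$f_\mu$ is a unit times a monomial and
\begin{equation}\label{monomial}
t_\nu=\prod_{l\in K_\nu}x_l^{a_l},\qquad \nu=1,\dots,r.
\end{equation}
Here the $a_l$ are positive integers, and the sets $K_\nu$ are non-empty
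and pairwise disjoint.

We use the following theorem of Abramovich and Karu (\cite{AK}; see also
\cite[Theorem 1.2]{Ka}). Let $P\to S_0$ be a surjective morphism of
projective varieties with geometrically integral generic fibre, and let
$\Sigma\subsetneq P$ be closed. After projective birational modifications
of $P$ and $S_0$, it becomes an equidimensional toroidal morphism
$(P',D')\to(\overline S,D)$, where $\overline S$ is smooth, $D$ is a simple
normal crossing divisor, $(P',D')$ is locally a finite abelian quotient of
a normal crossing pair, and $D'$ contains the inverse image of $\Sigma$.

\begin{lemma}\label{charts}
There are a model $\overline S$ of $S$, a simple normal crossing divisor
$D$ whose complement maps to $S$, and varieties $\overline Y_\alpha$,
projective over $\overline S$ and birational to $Y_\alpha$, with the
following property. For every $s_0\in\overline S$, and coordinates at $s_0$
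in which $D$ is a union of coordinate hyperplanes, the fibre of
$\overline Y_\alpha$ over $s_0$ is covered by monomial charts.
\end{lemma}

\begin{proof}
Let $S_0$ be a smooth projective compactification of $S$. By the primitive
element theorem, $Y_\alpha$ is birational over $S_0$ to a hypersurface
$H_\alpha$ in $P=S_0\times\P^{e+1}$. Extend its functions $f_\mu$ to
rational functions on $P$. Let $\Sigma$ be the union of all the $H_\alpha$,
the divisors of all these extensions, and the inverse image of
$S_0\setminus S$. Apply the theorem, and let $\overline Y_\alpha$ be the
strict transform of $H_\alpha$.

Take a local smooth cover of $P'$ at a point over $s_0$. If $t_\nu$ defines
a component of $D$, it is a unit times a non-constant monomial. By
equidimensionality no coordinate occurs in two of these monomials, so the
units can be absorbed into the coordinates. A toroidal morphism is
logarithmically smooth, so the remaining $t_\nu$ can be taken among the
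coordinates that do not define components of $D'$. This gives
\eqref{monomial}. The extensions of the $f_\mu$ are units off $D'$, hence
units times monomials. Finally, the inverse image of $\overline Y_\alpha$
consists of coordinate hyperplanes. Their coordinates occur neither in the
$t_\nu$ nor in the functions attached to $Y_\alpha$. These hyperplanes are
the required charts.
\end{proof}

\subsection{The boundary estimate}
Fix $s_0$ and coordinates as in Lemma \ref{charts}. We work on a small
product of punctured discs $(\Delta^*)^r$, and put
$L=1+\sum_\nu\big|\log|t_\nu|\big|$.

\begin{prop}\label{estimate}
There is $0<\kappa\le1$ such that, for every $\nu$,
$$\sigma\Big(t_\nu\frac{\partial}{\partial t_\nu}\Big)
=\beta_\nu(t)+O(|t_\nu|^\kappa L^{e+1}),$$
where $\beta_\nu$ is real and does not depend on $\arg t_\nu$.
\end{prop}

\begin{proof}
By a partition of unity it suffices to treat the fibre integral of
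$\chi\,T(g_1,\dots,g_{2e+2})$ in one monomial chart. Here the $g_\mu$ are
as in \eqref{reduced}, and $\chi$ is a real smooth function supported in a
relatively compact polydisc $\Omega$ of radius less than $1$. Let
$\Omega_t$ be the fibre of $\Omega$ over $t$, and let $K=\bigcup K_\nu$.

We measure forms in the frame consisting of $dx_l/x_l$ for $l\in K$, of
$dx_l$ for $l\notin K$, and of their conjugates. We give $\Omega_t$ the
induced volume. On $\Omega_t$ we have $\big|\log|x_l|\big|\le L$ for
$l\in K$. Put $w=\prod_{l\notin K}|x_l|^{-3/2}$. Since no coordinate is
repeated among the $g_\mu$, the coefficients of $T(g_1,\dots,g_{2e+2})$ are
$O(Lw)$. The fibre $\Omega_t$ is the product of a polydisc in the variables
$l\notin K$ and a part of a translated subgroup of $(\C^*)^K$. The subgroup
has dimension at most $e$, so the second factor has volume $O(L^e)$. Thus
\begin{equation}\label{volume}
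\int_{\Omega_t}w=O(L^e).
\end{equation}

Fix $\nu$. Up to a set of measure zero, $\Omega_t$ is the disjoint union of
the regions
$$\Omega_{t,l}=\{x\in\Omega_t:\ |x_l|\le|x_k|\text{ for all }k\in K_\nu\},
\qquad l\in K_\nu.$$
On $\Omega_{t,l}$ we have $|x_l|\le|t_\nu|^\kappa$, provided that
$\kappa\sum_{k\in K_\nu}a_k\le1$. The field
$\xi=a_l^{-1}x_l\,\partial/\partial x_l$ lifts
$t_\nu\,\partial/\partial t_\nu$, so the contribution of this region is
\begin{equation}\label{contribution}
\int_{\Omega_{t,l}}\chi\;\iota_\xi T(g_1,\dots,g_{2e+2}).
\end{equation}

Replace $\chi$, and every unit $g$ among the $g_\mu$, by the function
obtained by setting $x_l=0$. This changes $\chi$, $\log|g|$ and the
coefficients of $d\log|g|$ in our frame by $O(|x_l|)$. The integrand
therefore changes by $O(|t_\nu|^\kappa Lw)$. By \eqref{volume}, the
integral changes by $O(|t_\nu|^\kappa L^{e+1})$.

After this replacement, $\iota_\xi d\log|g_\mu|=0$ unless $g_\mu=x_l$. If
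$x_l$ is not among the arguments, the integrand is zero. Otherwise we may
assume that $g_1=x_l$. From
$$T(g_1,\dots,g_{2e+2})=\log|g_1|\bigwedge_{\mu\ge2}d\log|g_\mu|
-d\log|g_1|\wedge T(g_2,\dots,g_{2e+2})$$
we obtain
$$\chi\;\iota_\xi T(g_1,\dots,g_{2e+2})
=-\frac{\chi}{2a_l}\,T(g_2,\dots,g_{2e+2}).$$
This form is real and does not involve $x_l$. Rotation of $x_l$ preserves
it, and carries $\Omega_{t,l}$ to the corresponding region over any point
that differs from $t$ only in $\arg t_\nu$. So the modified integral
\eqref{contribution} is real and independent of $\arg t_\nu$.
\end{proof}

In polar coordinates $t_\nu=\rho_\nu\exp(i\theta_\nu)$, the proposition
says that
\begin{equation}\label{polar}
\vartheta\Big(\rho_\nu\frac{\partial}{\partial\rho_\nu}\Big)
=O(\rho_\nu^\kappa L^{e+1}),\qquad
\vartheta\Big(\frac{\partial}{\partial\theta_\nu}\Big)
=\beta_\nu+O(\rho_\nu^\kappa L^{e+1}).
\end{equation}

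\begin{thm}\label{primitive}
Let $h$ be a real $C^1$ function on $S$ with $dh=\vartheta$. Then the
pull-back of $h$ to $\overline S\setminus D$ extends to a H\"older
continuous function on $\overline S$.
\end{thm}

\begin{proof}
The integral of $\partial h/\partial\theta_\nu$ over a circle is zero,
and $\beta_\nu$ is constant on that circle. So \eqref{polar} gives
$\beta_\nu=O(\rho_\nu^\kappa L^{e+1})$, and hence
\begin{equation}\label{gradient}
\frac{\partial h}{\partial t_\nu}=O(|t_\nu|^{\kappa-1}L^{e+1}).
\end{equation}
Let $t,t'\in(\Delta^*)^r$ be at a small distance $\delta$. For
$0<\tau\le\delta$, let $t(\tau)$ be the point with the same arguments as
$t$ and with moduli $\max(|t_\nu|,\tau)$. At time $\tau$ the moving
coordinates have modulus $\tau$, and $L=O(|\log\tau|)$. Therefore
$$h(t(\delta))-h(t)
=O\Big(\int_0^\delta\tau^{\kappa-1}|\log\tau|^{e+1}d\tau\Big)
=O(\delta^{\kappa/2}),$$
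and the same holds for $t'$. The points $t(\delta)$ and $t'(\delta)$ are
joined by a path of length $O(\delta)$ on which all coordinates have
modulus at least $\delta$. By \eqref{gradient}, $h$ varies by
$O(\delta^{\kappa/2})$ along this path. Thus $h$ is H\"older continuous on
$(\Delta^*)^r$, and it extends to $\Delta^r$. Finitely many such polydiscs
cover $\overline S$.
\end{proof}

\section{The differential of the height pairing}

A \emph{family} consists of a smooth irreducible quasi-projective variety
$S$, a smooth projective morphism $\pi:X\to S$ of relative dimension $d$,
and properly intersecting cycles $Z\in Z^p(X,n)_0$ and $W\in Z^q(X,m)_0$
satisfying \eqref{numer}.

Choose basic Green forms $\fg_Z$ and $\fg_W$ on $X$. Their definition, and
the currents of Proposition \ref{BGprop}, involve finitely many resolutions
and normal crossing divisors. We shrink $S$ so that these resolutions are
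smooth and projective over $S$, the divisors have relative simple normal
crossings, and the supports of $Z$, $W$ and their intersection, as well as
their intersections with the faces, are flat over $S$. Then the
restrictions $Z_s$ and $W_s$ intersect properly for every $s$, and $\fg_Z$
and $\fg_W$ restrict to basic Green forms for them.

Write $Z\cdot W=\sum n_\alpha Y_\alpha$. The relative dimension of
$Y_\alpha$ is $d+n+m-p-q=e$. The coordinates of $\square^{n+m}$ give $2e+2$
non-zero rational functions on it. So the construction of \S\ref{theta}
yields a form $\vartheta$ on $S$.

\begin{thm}\label{differential}
Let $U\subset S$ be a ball.
\begin{enumerate}
\item If the regulators of $Z_s$ and $W_s$ vanish for all $s\in U$, then
$\langle Z_s,W_s\rangle_{\Arch}$ is a $C^1$ function on $U$, and
$$d\langle Z_s,W_s\rangle_{\Arch}=C_e\,\vartheta.$$
\item Let $n,m\ge1$, and let $a+ib$ and $a'+ib'$ be horizontal sections of
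lifts of the regulators over $U$. Then $h(b,b')$ is a $C^1$ function on
$U$, and
\begin{equation}\label{master}
dh(b,b')=C_e\,\vartheta+Q(\nabla a,b')-Q(b,\nabla a').
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Apply Lemma \ref{lift} to $\omega(\fg_Z)$ and $\omega(\fg_W)$ on
$\pi^{-1}(U)$. We obtain forms $\alpha=A+iB$ and $\alpha'=A'+iB'$, with
classes $a+ib$ and $a'+ib'$ on the fibres. In case (1) we choose them with
$b=b'=0$, and in case (2) we choose them to represent the given sections.
It is enough to prove \eqref{master} in both cases.

After adding smooth forms on $\pi^{-1}(U)$ to the Green forms, we have
$$\omega(\fg_Z)=dA+i\eps\,dB+i\,d\eps\wedge B,\qquad
\omega(\fg_W)=dA'+i\eps\,dB'+i\,d\eps\wedge B'.$$
On a fibre these restrict to $i\,d\eps\wedge B$ and $i\,d\eps\wedge B'$.
The current $G=\pi_*([\fg_Z]*\fg_W)$ on $U$ has degree $1$ and twist $e+2$.
By Lemma \ref{fibre}, $I(G)$ is a continuous function whose value at each
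$s$ is $h(b(s),b'(s))$. Since $e+2\ge2$, equations \eqref{Id} and
\eqref{star} give
$$dh(b,b')=I\big(\pi_*\mmP(Z\cdot W)\big)
-I\big(\pi_*(\omega(\fg_Z)\cdot\omega(\fg_W))\big).$$
The first term is $C_e\vartheta$, by Lemma \ref{wang}. For the second,
$$I\big(\omega(\fg_Z)\cdot\omega(\fg_W)\big)
=B\wedge dA'-(-1)^j\,dA\wedge B'.$$
The forms $dA$ and $dA'$ vanish on the fibres, and their contractions with
lifted vector fields represent $\nabla a$ and $\nabla a'$. So the direct
image of this form is $Q(b,\nabla a')-Q(\nabla a,b')$. This proves
\eqref{master} as an equation of currents. Its right-hand side is
continuous, so $h(b,b')$ is $C^1$.
\end{proof}

\section{Cycles with trivial regulator}

We can now prove the main result.

\begin{thm}\label{main}
Consider a family over $S$ such that the real regulators of $Z_s$ and $W_s$
vanish for all $s$ in a dense Zariski open set. Then there are a model
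$\overline S$ of $S$ and a H\"older continuous function on $\overline S$
that agrees with $\langle Z_s,W_s\rangle_{\Arch}$ on a dense Zariski open
set.

In particular, if $S$ is a curve and $t$ is a local coordinate at any point
of its smooth compactification, there are $c\in\R$ and $\kappa>0$ such that
$$\langle Z_t,W_t\rangle_{\Arch}=c+O(|t|^\kappa)\qquad(t\to0).$$
\end{thm}

\begin{proof}
After shrinking $S$, the pairing is a single valued function on $S$. By
Theorem \ref{differential}(1) its differential is $C_e\vartheta$, and
$C_e\ne0$. Hence Theorem \ref{primitive} applies. The last assertion
follows because a curve has only one model.
\end{proof}

\begin{cor}\label{bounded}
Assume that, for every $s\in S$, the cycles $Z_s$ and $W_s$ are defined,
intersect properly and have trivial real regulator. Then
$\langle Z_s,W_s\rangle_{\Arch}$ is bounded on $S$.
\end{cor}

\begin{proof}
By the theorem it is bounded on a dense Zariski open set. Stratify the
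complement by smooth irreducible varieties, restrict the family to the
strata, and use induction on $\dim S$.
\end{proof}

\begin{obs}
If $\dim S>1$, the model cannot be prescribed. Indeed, take a family with
non-constant pairing over an open subset of $\P^1$, and pull it back by
$(s_1,s_2)\mapsto s_1/s_2$. The resulting function has no limit at the
origin.

There is, however, a useful case in which no blow-up is needed. Let
$n+m=2$, and let $S$ be the complement of a simple normal crossing divisor
in a given model $\overline S$. Assume that each $Y_\alpha$ is birational
to a finite \'etale cover of $S$ on which $f_1$ and $f_2$ are units. Then
$\vartheta$ is smooth on $S$, so its primitive extends smoothly to $S$.
Near a boundary point the covers split after a substitution
$t_\nu=x_\nu^a$, and this provides monomial charts. Hence the theorem holds
on $\overline S$ itself.
\end{obs}

In an example in dimension two, the pairing is computed in \cite{BGP} in
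terms of the Bloch--Wigner function $D_2$. Over a rational curve this
happens for every variety.

\begin{cor}
In the situation of Theorem \ref{main}, let $n+m=2$ and $S\subset\P^1$.
There are $c\in\R$, rational numbers $q_l$, and rational functions $z_l$ on
a finite cover of $\P^1$ such that, outside finitely many points,
$$\langle Z_s,W_s\rangle_{\Arch}=c+\frac1{4\pi^2}\sum_l q_l\,D_2(z_l).$$
\end{cor}

\begin{proof}
Put $\eta(f\wedge g)=\log|f|\,d\arg g-\log|g|\,d\arg f$, so that
$\eta(z\wedge(1-z))=dD_2(z)$. Let $E$ be a finite Galois extension of
$\C(s)$ that contains the function fields of all the $Y_\alpha$. Let
$\Xi\in\bigwedge^2E^\times\otimes\Q$ be the sum of the elements
$n_\alpha\,f_1\wedge f_2$ over all $\alpha$ and all embeddings of
$\C(Y_\alpha)$ in $E$ over $\C(s)$. By Theorem \ref{differential}, the
differential of the pairing is $-\eta(\Xi)/4\pi^2$.

The image of $\Xi$ in $K_2(E)\otimes\Q$ is Galois invariant, so it comes
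from $K_2(\C(s))\otimes\Q$. By Milnor's exact sequence \cite{Mi}, the
latter group is spanned by $K_2(\C)$ and the symbols $\{u,s-x\}$ with
$u\in\C^\times$ and $x\in\C$. By Matsumoto's theorem we obtain
$$-\eta(\Xi)=\sum_l q_l\,dD_2(z_l)+\sum_x r_x\,d\arg(s-x),
\qquad r_x\in\R.$$
The left-hand side is exact. Integrating around a point above $x$ gives
$r_x=0$.
\end{proof}

\section{Cycles with non-trivial regulator}

\subsection{The extended pairing}
In this section $n=m\ge1$, and the regulators are arbitrary. For $X$
projective, write
$$H^j(X,\C)=F^p\oplus\overline{F^p}\oplus H^\circ,$$
where $H^\circ$ is the sum of the Hodge components of type $(k,l)$ with
$k,l<p$. Let $J$ be the real operator that acts on the three summands by
$i$, $-i$ and $0$. Decompose $H^{2d-j}(X,\C)$ in the same way, using $q$.
Since $p+q=d+n+1$, the form $Q$ pairs $F^p$ with $\overline{F^q}$, pairs
$\overline{F^p}$ with $F^q$, and pairs the two remaining summands with each
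other.

If $a+ib$ is a lift of the regulator of $Z$, the component $b^\circ$ of $b$
in $H^\circ$ does not depend on the lift, and $ib^\circ$ is again a lift.
We define
$$\Ht(Z,W)=h(b^\circ,b'^\circ).$$
This equals $\langle Z,W\rangle_{\Arch}$ when the regulators vanish. If
$b-b^\circ=\im\phi$ with $\phi\in F^p$, then $\re\phi=Jb$. So Lemma
\ref{change} gives, for arbitrary lifts,
\begin{equation}\label{htJ}
\Ht(Z,W)=h(b,b')-Q(Jb,b').
\end{equation}

\subsection{Nilpotent orbits}
Let $H$ and $H'$ be polarizable real variations of Hodge structure of
weight $-n-1$ on $\Delta^*$, with unipotent monodromy and a perfect pairing
$Q:H\otimes H'\to\R(n+1)$. Define $J$ as above, using $F^0H$. Let $V$ and
$V'$ be admissible extensions of $\R(0)$ by $H$ and $H'$.

Write $t=\exp(2\pi iz)$ and $z=x+iy$. A \emph{holomorphic lift} for $V$ is
a difference $\zeta=v_F(z)-v_\R$, where $v_F$ is a holomorphic section of
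$F^0V$, the section $v_\R$ is flat and real, and both map to $1\in\R(0)$.
We call a quantity \emph{small} if it is $O(|t|^\kappa)$ for some
$\kappa>0$, uniformly for $0\le x\le1$, as $y\to\infty$.

\begin{prop}\label{orbit}
Let $h$ be a real function on $\Delta^*$, and let $\psi$ be a $1$-form that
equals $\beta(y)\,dx$ up to a small error. Assume that, for all holomorphic
lifts $a+ib$ and $a'+ib'$ for $V$ and $V'$, the function $h+Q(Jb,b')$ is
$C^1$ and
\begin{equation}\label{ode}
d\big(h+Q(Jb,b')\big)=\psi+Q(\nabla a,b')-Q(b,\nabla a').
\end{equation}
Then there is a rational function $R$ such that $h-R(y)$ is small. If
$n=1$, then $R$ is bounded as $y\to\infty$.
\end{prop}

\begin{proof}
Let $N$ be the logarithm of the monodromy, and let $(F_\infty,M)$ be the
limit mixed Hodge structure. Choose $v\in F^0_\infty V$ and a real vector
$v_\R$, both mapping to $1$. By admissibility there is a section
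$v_F(z)=\exp(zN)(v+O(t))$, with an error term holomorphic in $t$. The
resulting lift and its derivative agree up to small errors with those of
$$a_0+ib_0=\exp(zN)v-v_\R.$$
We make the same choices for $V'$.

By the nilpotent orbit theorem \cite{Sc}, $\exp(zN)F_\infty$ is a Hodge
structure on $H$ for large $y$. Let $J_0(z)$ be its operator $J$. The
determinants which express that this filtration is opposed to its conjugate
are non-zero polynomials in $y$. Hence $J_0(iy)$ is rational in $y$, and
$J-J_0$ is small. Moreover
\begin{gather*}
J_0(z)=\exp(xN)J_0(iy)\exp(-xN),\qquad b_0(z)=\exp(xN)\,b_0(iy),\\
\nabla a_0=\exp(xN)\re\big(\exp(iyN)Nv\,dz\big).
\end{gather*}
Since $\exp(xN)$ preserves $Q$, we obtain, up to small errors,
$$Q(Jb,b')=\Psi(y),\qquad
Q(\nabla a,b')-Q(b,\nabla a')=P_1(y)\,dx+P_2(y)\,dy,$$
with $\Psi$ rational and $P_1,P_2$ polynomials.

Integrate \eqref{ode} from $iy$ to $1+iy$. Since $h$ is single valued, we
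find that $\beta+P_1$ is small. Integrating \eqref{ode} again, we get the
first assertion, with $R+\Psi$ a primitive of $P_2$.

Now let $n=1$. We choose $v$ and $v_\R$ so that $P_2=0$ and $\Psi$ is
bounded. On $H$, the filtration $M$ is the monodromy filtration centred at
$-2$. Therefore
$$N^2M_0H=M_{-4}H,\qquad \ker N^2|_H\subset M_{-1}H,\qquad
\ker N|_H\subset M_{-2}H.$$
Let $V_1$ be the kernel of $N^2$ on $V$. It is a mixed Hodge substructure
of the limit. It maps onto $\R(0)$, because by the first equality a vector
of $M_0V$ above $1$ can be corrected by an element of $M_0H$ so as to lie
in $V_1$. So we may take $v$ and $v_\R$ in $V_1$. Then $w=v-v_\R$ lies in
$M_{-1}(V_1\cap H)$. A Hodge structure of weight $-1$ is the sum of $F^0$
and its real part. After changing $v$ and $v_\R$ within $V_1$, we may
therefore assume that $w\in M_{-2}H$.

Put $\xi=Nv$. Then
$$\xi\in F^{-1}_\infty H\cap\ker N\subset M_{-2}H,\qquad
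\im\xi=N\im w\in M_{-4}H,$$
and $a_0+ib_0=w+z\xi$. On the line $x=0$,
$$b_0=\im w+y\re\xi\in M_{-2}H,\qquad
\frac{\partial a_0}{\partial y}=-\im\xi\in M_{-4}H.$$
We arrange the same for $V'$. Since $Q$ takes values in weight $-4$, it
vanishes on $M_{-4}\otimes M_{-2}$ and on $M_{-2}\otimes M_{-4}$. Hence
$P_2=0$.

By Schmid's norm estimates \cite[Theorem 6.6]{Sc}, a flat vector in
$M_{l-2}H$ has Hodge norm $O(y^{l/2})$ along the nilpotent orbit. Since
$N\xi=0$, the vector $\xi$ lies in $\exp(iyN)F_\infty^{-1}$. So $b_0$ has
the same component in $\overline{F^0}$ as $\im w-iy\im\xi$, whose norm is
bounded. As $b_0$ is real, its component in $F^0$ is bounded too. The same
holds for $b_0'$. Only these components enter $\Psi=Q(J_0b_0,b_0')$, so
$\Psi$ is bounded.
\end{proof}

\begin{thm}\label{general}
Consider a family over a curve, with $n=m\ge1$, and let $t$ be a local
coordinate at a point of the smooth compactification. There is a real
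polynomial $P$ such that
$$\Ht(Z_t,W_t)=P(\log|t|)+O\big(1/\log(1/|t|)\big)\qquad(t\to0).$$
If $n=1$, then $P$ is constant.
\end{thm}

\begin{proof}
After extracting a root of $t$, the variations $H=R^j\pi_*\R(p)$ and
$H'=R^{2d-j}\pi_*\R(q)$ have unipotent monodromy. The higher normal
functions of $Z$ and $W$ are admissible extensions of $\R(0)$ by $H$ and
$H'$, and their classes at each point are the Beilinson regulators
(\cite{BZ}; see also \cite[\S4]{KL}). By the comparison theorem of
\cite{BFT} recalled in \S\ref{green}, their holomorphic lifts are
horizontal sections of lifts of the classes of $\mmP(Z_t)$ and
$\mmP(W_t)$. A different sign convention only replaces an extension by its
negative.

By \eqref{master} and \eqref{htJ}, the function $\Ht(Z_t,W_t)$ satisfies
\eqref{ode} with $\psi=C_e\vartheta$. By \eqref{polar}, this form satisfies
the hypothesis of Proposition \ref{orbit}. It remains to expand $R$ at
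infinity.
\end{proof}

\subsection{Variations with weights $0$, $-2$ and $-4$}
Let $B$ be a real mixed Hodge structure with graded pieces $\R(0)$, $H$ and
$\R(2)$, where $H$ has weight $-2$. Let $\delta$ be its Deligne splitting.
This is the unique real operator that strictly lowers both indices of the
Deligne bigrading and for which $\exp(-i\delta)F$ is split over $\R$. The
\emph{height} of $B$, defined in \cite{BGP}, is the component of $\delta$
from $\R(0)$ to $\R(2)$.

The mixed Hodge structures attached in \cite{BGP} to cycles with $n=m=1$
have this shape, whether or not the regulators vanish. The next result
applies to them directly, without comparing their height with $\Ht(Z,W)$.

\begin{thm}\label{vmhs}
Let $B$ be an admissible variation on $\Delta^*$, with unipotent monodromy
and graded pieces $\R(0)$, $H$ and $\R(2)$, where $H$ has weight $-2$. Then
the height of $B_t$ has a finite limit as $t\to0$.
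\end{thm}

\begin{proof}
Put $H'=H^\vee(2)$, and let $Q$ be the evaluation pairing. On the universal
cover, choose a flat real splitting $B=\R v_0\oplus H\oplus\R v_2$ of the
weight filtration. The Hodge filtration is described by holomorphic
functions $\zeta=a+ib$, $\zeta'=a'+ib'$ and $c$, with values in $H_\C$,
$H'_\C$ and $\C$, such that
$$v_0+\zeta+cv_2\in F^0B,\qquad
u+Q(u,\zeta')v_2\in F^{-1}B\quad\text{for }u\in F^{-1}H.$$
As the choices vary, $\zeta$ and $\zeta'$ run through the holomorphic lifts
for $V=B/\R(2)$ and for the negative $V'$ of the extension
$(W_{-2}B)^\vee(2)$. Put
$$h^\sharp=\im c-Q(b,a').$$
Griffiths transversality gives $dc=Q(\nabla\zeta,\zeta')$, and hence
\begin{equation}\label{sharp}
dh^\sharp=Q(\nabla a,b')-Q(b,\nabla a').
\end{equation}

A change of the real splitting adds real vectors $r,r'$ to $\zeta,\zeta'$
and adds $Q(b,r')$ to $\im c$. So it preserves $h^\sharp$. Adding
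$\phi\in F^0H$ to $\zeta$ adds $Q(\phi,\zeta')$ to $c$, while adding
$\phi'\in F^0H'$ to $\zeta'$ does not change $c$. Thus $h^\sharp$
transforms as in Lemma \ref{change}, and $h=h^\sharp-Q(Jb,b')$ is
independent of all choices.

At a given point we can arrange that $a=a'=0$, that $b$ and $b'$ have type
$(-1,-1)$, and that $\re c=-\frac12Q(b,b')$. Define a real operator by
$$\delta v_0=b+(\im c)v_2,\qquad \delta u=Q(u,b')v_2\quad(u\in H),\qquad
\delta v_2=0.$$
Then $\exp(i\delta)$ carries the Hodge filtration of the direct sum to $F$,
so $\delta$ is the Deligne splitting. Therefore $h=\im c$ is the height. By
\eqref{sharp}, Proposition \ref{orbit} applies with $\psi=0$ and $n=1$.
\end{proof}

\subsection{An example with $n=2$}
Finally we show that the last assertion of Theorem \ref{general} does not
extend to $n=2$. Let $X\to S$ be the family of smooth plane cubics in the
Hesse pencil
$$t(1+f^3+g^3)=fg.$$
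The tame symbols of $\{f,g\}$ along the nine base points are sixth roots of
unity. By localization, $6\{f,g\}$ extends to a class in $CH^2(X,2)$. By
the moving lemma on the generic fibre, after shrinking $S$ this class has
two representatives $Z$ and $W$ that intersect properly. Condition
\eqref{numer} holds with $d=1$ and $p=q=n=m=2$.

\begin{prop}\label{hesse}
As $t\to0$,
$$\Ht(Z_t,W_t)=\pm\frac{9}{\pi^3}\log^3|t|+O(\log^2|t|).$$
\end{prop}

\begin{proof}
Here $j=1$ and $J=0$, and we may use the same horizontal section
$\zeta=a+ib$ for $Z$ and $W$. We first recall its derivative (compare
\cite{DK}). There are no non-zero currents of degree $1$ in $F^2$, so
cohomologous elements of degree $2$ and twist $2$ have the same value at
$\eps=1$. Hence the form $\alpha$ of Lemma \ref{lift} satisfies, up to
sign,
$$d\alpha=\frac{6}{(2\pi i)^2}\,\frac{df}{f}\wedge\frac{dg}{g}
=\frac{6}{(2\pi i)^2}\,\frac{dt}{t}\wedge\omega_t,$$
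where $\omega_t$ is a holomorphic $1$-form on $X_t$.

The fibre over $t=0$ is a triangle. Near each of its nodes, $t$ is a unit
times the product of two coordinates, and $\omega_0$ has residues $\pm1$.
So there is a basis $\gamma_0,\gamma_1$ of $H^1(X_t,\Z)$ in which
$$\frac{d\zeta}{dz}=\frac{6}{2\pi i}[\omega_t]
=(6+O(t))\gamma_1+(18z+O(1))\gamma_0.$$
On the line $z=iy$ this gives
$$b=(6y+O(1))\gamma_1+O(y)\gamma_0,\qquad
\frac{\partial a}{\partial y}=O(t)\gamma_1+(-18y+O(1))\gamma_0.$$
The form $Q$ is alternating, $Q(\gamma_0,\gamma_1)=\pm1$, and
$\vartheta(\partial/\partial y)$ is small by \eqref{polar}. By
\eqref{master},
$$\frac{\partial}{\partial y}\Ht(Z_t,W_t)
=2Q\Big(\frac{\partial a}{\partial y},b\Big)+O(1)=\pm216\,y^2+O(y).$$
Thus $\Ht(Z_t,W_t)=\pm72y^3+O(y^2)$ on this line. Since
$y=-\log|t|/2\pi$, this determines the leading term of the polynomial in
Theorem \ref{general}.
\end{proof}

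\begin{thebibliography}{99}

\bibitem{AK} D. Abramovich and K. Karu, \emph{Weak semistable reduction in
characteristic 0}, Invent. Math. 139 (2000).

\bibitem{BP} P. Brosnan and G. Pearlstein, \emph{Jumps in the Archimedean
height}, Duke Math. J. 168 (2019).

\bibitem{BZ} J.-L. Brylinski and S. Zucker, \emph{An overview of recent
advances in Hodge theory}, in: Several complex variables VI, Encyclopaedia
Math. Sci. 69, Springer, 1990.

\bibitem{Bu} J. I. Burgos Gil, \emph{Green forms and their product}, Duke
Math. J. 75 (1994).

\bibitem{BF} J. I. Burgos Gil and E. Feliu, \emph{Higher arithmetic Chow
groups}, Comment. Math. Helv. 87 (2012).

\bibitem{BFT} J. I. Burgos Gil, E. Feliu and Y. Takeda, \emph{On
Goncharov's regulator and higher arithmetic Chow groups}, Int. Math. Res.
Not. (2011).

\bibitem{BG} J. I. Burgos Gil and S. Goswami, \emph{Higher arithmetic
intersection theory}, Adv. Math. 346 (2019); arXiv:1712.10150.

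\bibitem{BGP} J. I. Burgos Gil, S. Goswami and G. Pearlstein, \emph{Height
pairing on higher cycles and mixed Hodge structures}, Proc. Lond. Math.
Soc. 125 (2022); arXiv:2007.06036.

\bibitem{BGP2} J. I. Burgos Gil, S. Goswami and G. Pearlstein, \emph{Height
pairing on higher cycles and mixed Hodge structures II}, arXiv:2410.17167.

\bibitem{DK} C. Doran and M. Kerr, \emph{Algebraic $K$-theory of toric
hypersurfaces}, Commun. Number Theory Phys. 5 (2011).

\bibitem{Go} A. B. Goncharov, \emph{Polylogarithms, regulators, and
Arakelov motivic complexes}, J. Amer. Math. Soc. 18 (2005).

\bibitem{GM} A. Guilloux and J. March\'e, \emph{Volume function and Mahler
measure of exact polynomials}, Compos. Math. 157 (2021).

\bibitem{Hain} R. Hain, \emph{Biextensions and heights associated to curves
of odd genus}, Duke Math. J. 61 (1990).

\bibitem{Ka} Y. Kawamata, \emph{On algebraic fiber spaces},
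arXiv:math/0107160.

\bibitem{KL} M. Kerr and J. D. Lewis, \emph{The Abel--Jacobi map for higher
Chow groups, II}, Invent. Math. 170 (2007).

\bibitem{Mi} J. Milnor, \emph{Algebraic $K$-theory and quadratic forms},
Invent. Math. 9 (1970).

\bibitem{Na} Y. Nakayama, \emph{Asymptotics of local height pairing without
Hodge conjecture}, arXiv:2610.30574.

\bibitem{Pe} G. Pearlstein, \emph{$SL_2$-orbits and degenerations of mixed
Hodge structure}, J. Differential Geom. 74 (2006).

\bibitem{Sc} W. Schmid, \emph{Variation of Hodge structure: the
singularities of the period mapping}, Invent. Math. 22 (1973).

\bibitem{Wang} X. Wang, \emph{Higher-order characteristic classes in
arithmetic geometry}, Ph.D. thesis, Harvard University, 1992.

\end{thebibliography}

\end{document}
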